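\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Slicing and symmetry]{Slicing and symmetry\\ of convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be the $\C^2$ boundary of a convex body, and suppose that on each
vertical chord through the interior its $m$th mean curvature $\sigma_m$ is no
larger at the top than at the bottom. A theorem of Ghomi, conjectured by Li,
states that $M$ then has a horizontal hyperplane of symmetry. We give a short
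elementary proof, which needs no mixed volumes, symmetrization, or
approximation. A linear substitution in a Gaussian integral expresses
$\sigma_m$ as an average of Monge--Amp\`ere densities of vertical slices. On
each slice it remains only to use that a convex function lies above its
tangent planes.
\end{abstract}


\subjclass[2020]{Primary 52A20, 53C45; Secondary 35J96, 53C65.}

\keywords{Higher mean curvatures, Reflection symmetry, Convex body,
Monge--Amp\`ere operator, Legendre transform.}

\maketitle

\section{Introduction}
By theorems of Alexandrov \cite{alexandrov} and Ros \cite{ros}, round spheres
are the only connected closed embedded hypersurfaces $M\subset\R^{n+1}$ on which
one of the mean curvatures $\sigma_1,\dots,\sigma_n$ is constant. Here
$\sigma_m$ is the $m$th elementary symmetric function of the principal
curvatures. Li \cite{li1997} and Li--Nirenberg \cite{ln1,ln2} asked how much
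symmetry survives when the curvature is only ordered in one direction. For
$\sigma_1$, Li--Yan--Yao \cite{lyy} obtained a hyperplane of symmetry for a
class of hypersurfaces which includes the convex ones. The corresponding
statement for $\sigma_m$ was conjectured by Li \cite[Conj.~2]{li2022}, and its
convex case was recently established by Ghomi \cite[Thm.~1.1]{ghomi}. We give a
simpler proof of that result:

\begin{theorem}[Ghomi \cite{ghomi}]\label{thm:main}
Let $K\subset\R^{n+1}$ be a convex body with $\C^2$ boundary $M$, and fix
$e\in\S^n$ and $1\leq m\leq n$. Assume that
\begin{equation}\label{eq:order}
\sigma_m(p)\leq\sigma_m(q)
\end{equation}
for all $p,q\in M$ such that $p-q$ is a nonnegative multiple of $e$ and the open
segment between them is contained in $\inte K$. Then $M$ is invariant under
reflection in some hyperplane orthogonal to $e$.
\end{theorem}

Under additional smoothness and nondegeneracy conditions, this had been proved
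by Li--Nirenberg \cite{ln2} with moving planes. The proof in \cite{ghomi}
deforms $K$ by continuous Steiner symmetrization. Using mixed volumes, it shows
that equality holds in \eqref{eq:order} and that a quermassintegral is
stationary under this nonsmooth deformation. That quermassintegral is convex in
the deformation parameter, and Hadwiger's characterization of equality in
Steiner symmetrization \cite{hadwiger} then gives the symmetry. Our argument
uses none of these steps, and leaves $K$ fixed.

More precisely, let $\Omega$ be the orthogonal projection of $\inte K$ into
$e^\perp$. For $x\in\Omega$, let $x+c(x)e$ be the midpoint of the chord
$K\cap(x+\R e)$, and let $\sigma_m^+(x)$, $\sigma_m^-(x)$ be the values of
$\sigma_m$ at its upper and lower endpoints. Translating $K$ so that $c>0$, we
see that \eqref{eq:order} makes the integrand below nonpositive. So everything
comes down to:

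\begin{theorem}\label{thm:inequality}
For every convex body $K\subset\R^{n+1}$ with $\C^2$ boundary, every
$e\in\S^n$, and $1\leq m\leq n$,
\begin{equation}\label{eq:inequality}
\int_\Omega c\,\bigl(\sigma_m^+-\sigma_m^-\bigr)\,dx\geq0,
\end{equation}
and equality forces $c$ to be constant.
\end{theorem}

Up to a positive factor, this integral is the first variation computed in
\cite[Prop.~4.3 \& App.~B]{ghomi}, so Theorem~\ref{thm:inequality} is implicit
in that work. For $m=1$, testing against $c$ is due to Li--Yan--Yao \cite{lyy}.
Restrictions to $m$-planes also occur in the proof of Hadwiger's theorem given
in \cite[App.~A]{ghomi}. Our contribution is to slice the curvature itself,
which exhibits \eqref{eq:inequality} directly as the integral of a nonnegative
quantity. In Section~\ref{sec:preliminaries} we prove the analogue of
\eqref{eq:inequality} for a weighted Monge--Amp\`ere operator, by the duality
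argument familiar from uniqueness in optimal transport \cite{brenier,mccann}.
In Section~\ref{sec:slicing} we write $\sigma_m$ as an average of such
operators, and in Section~\ref{sec:proof} we combine the two by Fubini's
theorem.

\section{Preliminaries: Convex Graphs}\label{sec:preliminaries}
Let $L\subset\R^k\times\R$ be a \emph{$\C^2$ convex body}, that is, a compact
convex set with interior points and $\C^2$ boundary. We call the last coordinate
direction \emph{vertical}. The \emph{base} of $L$ is the projection
$D\subset\R^k$ of $\inte L$, a bounded open convex set. The \emph{graph
functions} of $L$ are the bounded convex functions $u,v\colon D\to\R$ such that
\begin{equation}\label{eq:graphs}
\inte L=\bigl\{(y,z)\mid y\in D,\ u(y)<z<-v(y)\bigr\}.
\end{equation}

At each point of $\partial L$ the tangent hyperplane is the unique supporting
hyperplane. Over $D$ it is not vertical, since it misses $\inte L$. So $u$ and
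$v$ are $\C^2$. At any other point of $\partial L$ it is vertical, since a
supporting hyperplane of $\overline D$ lifts to one of $L$. Thus, for each
$a\in\R^k$, the vectors $(a,-1)$ and $(a,1)$ are outward normals of $L$ at
points over $D$. The outward normals of the graphs of $u$ and $-v$ are
$(\nabla u,-1)$ and $(\nabla v,1)$. Hence
\begin{equation}\label{eq:onto}
\nabla u(D)=\nabla v(D)=\R^k.
\end{equation}
This is all we need to know about the behavior of $u$ and $v$ near $\partial D$.

We use two standard facts \cite[Ch.~3]{evans-gariepy}. First, a Lipschitz
function on $\R^k$ is differentiable almost everywhere, and is constant if its
gradient vanishes almost everywhere. Second, for a $\C^1$ map
$\Phi\colon D\to\R^k$ and a Borel function $\psi\geq0$, we have the \emph{area
formula}
$$
\int_D\psi\,|\det d\Phi|\,dy=\int_{\R^k}\sum_{y\in\Phi^{-1}(a)}\psi(y)\,da.
$$
Now define the weighted Monge--Amp\`ere density
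$$
\mu[u]:=\det(\Hess u)\,\exp\bigl(-|\nabla u|^2/2\bigr)\geq0.
$$

\begin{lemma}\label{lem:monotone}
The graph functions of a $\C^2$ convex body satisfy
$$
\int_D(u-v)\bigl(\mu[v]-\mu[u]\bigr)\,dy\geq0,
$$
and equality forces $u-v$ to be constant.
\end{lemma}

\begin{proof}
The Legendre transform
$u^*(a):=\sup_{y\in D}\{\langle a,y\rangle-u(y)\}$ is finite and Lipschitz on
$\R^k$, because $u$ and $D$ are bounded. By convexity, the supremum is attained
at $y$ exactly when $\nabla u(y)=a$, and such a point exists by
\eqref{eq:onto}. For any such $y$, the function
$b\mapsto u^*(b)-\langle b,y\rangle$ takes its minimum $-u(y)$ at $b=a$. So for
almost every $a$ there is exactly one such point, namely
$y_u=y_u(a):=\nabla u^*(a)$. The area formula for $\Phi=\nabla u$ now gives
$$
\int_D w\,\mu[u]\,dy=\int_{\R^k}w(y_u)\exp\bigl(-|a|^2/2\bigr)\,da
$$
for every bounded continuous $w\colon D\to\R$. The same holds for $v$, with
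$y_v:=\nabla v^*(a)$. Taking $w:=u-v$, we obtain
$$
\int_D w\,\bigl(\mu[v]-\mu[u]\bigr)\,dy
=\int_{\R^k}\bigl(w(y_v)-w(y_u)\bigr)\exp\bigl(-|a|^2/2\bigr)\,da.
$$
Furthermore, $w(y_v)-w(y_u)$ equals
$$
\bigl[u(y_v)-u(y_u)-\langle a,y_v-y_u\rangle\bigr]
+\bigl[v(y_u)-v(y_v)-\langle a,y_u-y_v\rangle\bigr].
$$
Both brackets are nonnegative, since $\nabla u(y_u)=a=\nabla v(y_v)$ and $u$,
$v$ are convex. This proves the inequality.

If equality holds, then for almost every $a$ the first bracket vanishes. This
says that $y_v$ also attains the supremum defining $u^*(a)$, so $y_v=y_u$.
Thus $\nabla u^*=\nabla v^*$ almost everywhere, and $u^*-v^*$ is constant.
Finally, for $y\in D$ we have $u(y)=\max_a\{\langle a,y\rangle-u^*(a)\}$, the
maximum being attained at $a=\nabla u(y)$, and likewise for $v$. Hence $u-v$ is
constant.
\end{proof}

\section{The Slicing Formula}\label{sec:slicing}
Let $f$ be a $\C^2$ convex function on an open convex set
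$\Omega\subset\R^n$, and let $\sigma_m[f]\colon\Omega\to\R$ be the $m$th mean
curvature of its graph, oriented so that the principal curvatures are
nonnegative. For an $n\times m$ matrix $T$, set
$$
\mu_T[f]:=\det\bigl(T^\top(\Hess f)\,T\bigr)
\exp\bigl(-|T^\top\nabla f|^2/2\bigr)\geq0.
$$
By the chain rule, for any $\xi\in\R^n$,
\begin{equation}\label{eq:chain}
\mu_T[f](\xi+Ty)=\mu[u](y),\qquad\text{where}\quad u(y):=f(\xi+Ty).
\end{equation}
Let $|T|^2:=\tr(T^\top T)$, let $dT$ be Lebesgue measure on
$\R^{n\times m}$, and put $d\gamma(T):=\exp(-|T|^2/2)\,dT$. The next identity is
a pointwise relative of the Crofton formula for curvature measures
\cite{federer}, and of the Kubota-type formulas for Monge--Amp\`ere measures in
\cite{clm,hmu}. With Gaussian weights it takes only a linear substitution.

\begin{lemma}\label{lem:slicing}
There is a constant $C=C(n,m)>0$ such that, at every point of $\Omega$,
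$$
\int_{\R^{n\times m}}\mu_T[f]\,d\gamma(T)=C\,\sigma_m[f].
$$
\end{lemma}

\begin{proof}
Fix a point of $\Omega$. The first and second fundamental forms of the graph
there are $G:=I+\nabla f\,\nabla f^\top$ and $\Hess f/\sqrt{\det G}$. So the
principal curvatures $\kappa_1,\dots,\kappa_n$ are the eigenvalues of the
symmetric matrix
$$
A:=\frac{G^{-1/2}(\Hess f)\,G^{-1/2}}{\sqrt{\det G}}.
$$
Substitute $S:=G^{1/2}T$. Then $dS=(\det G)^{m/2}\,dT$, while
$$
|T|^2+|T^\top\nabla f|^2=|S|^2,\qquad
\det\bigl(T^\top(\Hess f)\,T\bigr)=(\det G)^{m/2}\det(S^\top AS).
$$
Consequently
$$
\int\mu_T[f]\,d\gamma(T)=\int\det(S^\top AS)\,d\gamma(S).
$$
Since $\gamma$ is invariant under left multiplication by orthogonal matrices, we
may replace $A$ on the right by the diagonal matrix with entries $\kappa_i$.
Then the Cauchy--Binet formula gives
$$
\det(S^\top AS)=\sum_{i_1<\dots<i_m}
\kappa_{i_1}\cdots\kappa_{i_m}\,(\det S_{i_1\dots i_m})^2,
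$$
where $S_{i_1\dots i_m}$ consists of the indicated rows of $S$. Since $\gamma$ is
invariant under permutations of rows, all the functions
$(\det S_{i_1\dots i_m})^2$ have the same integral $C>0$, and the formula
follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Choose coordinates in which $e$ is vertical and $e^\perp=\R^n\times\{0\}$. Then
$\Omega$ is the base of $K$. Let $f$, $g$ be the graph functions of $K$.
Reflection in $e^\perp$ carries the upper graph of $M$ to the graph of $g$, so
$$
2c=f-g,\qquad \sigma_m^-=\sigma_m[f],\qquad \sigma_m^+=\sigma_m[g].
$$

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Let $T\in\R^{n\times m}$ have rank $m$, as almost every $T$ does, and let
$V_T\subset\R^n$ be its image. For $\xi\in V_T^\perp$ put
$D:=\{y\in\R^m\mid\xi+Ty\in\Omega\}$. If $D\neq\emptyset$, then the vertical
plane $(\xi+V_T)\times\R$ meets $\inte K$. So it lies in no tangent hyperplane
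of $M$, that is, it is transversal to $M$. Hence the slice
$$
L:=\bigl\{(y,z)\in\R^m\times\R\mid(\xi+Ty,z)\in K\bigr\}
$$
is a $\C^2$ convex body, with base $D$ and graph functions $u(y)=f(\xi+Ty)$ and
$v(y)=g(\xi+Ty)$. By Lemma~\ref{lem:monotone},
$$
J(T,\xi):=\int_D(u-v)\bigl(\mu[v]-\mu[u]\bigr)\,dy\geq0,
$$
and $J(T,\xi)=0$ only if $c$ is constant on $\Omega\cap(\xi+V_T)$. If
$D=\emptyset$, set $J(T,\xi):=0$.

Now apply Lemma~\ref{lem:slicing} to $f$ and $g$, and write $x=\xi+Ty$, so that
$dx=\sqrt{\det(T^\top T)}\,dy\,d\xi$. (When $m=n$, $d\xi$ is the unit mass on
$V_T^\perp=\{0\}$.) By \eqref{eq:chain},
\begin{align*}
2C\int_\Omega c\,\bigl(\sigma_m^+-\sigma_m^-\bigr)\,dx
&=\int_{\R^{n\times m}}\int_\Omega
(f-g)\bigl(\mu_T[g]-\mu_T[f]\bigr)\,dx\,d\gamma(T)\\
&=\int_{\R^{n\times m}}\sqrt{\det(T^\top T)}
\int_{V_T^\perp}J(T,\xi)\,d\xi\,d\gamma(T)\;\geq\;0.
\end{align*}
Fubini's theorem applies here because $f-g$ is bounded, and the nonnegative
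functions $\mu_T[f]$, $\mu_T[g]$ have integrals $C\int_\Omega\sigma_m^\mp\,dx$
over $\Omega\times\R^{n\times m}$, which are finite since $\sigma_m$ is bounded
on $M$.

Suppose that equality holds. Then, for almost every $T$, we have $J(T,\xi)=0$
for almost every $\xi$. For such $T$ it follows that $T^\top\nabla c=0$ almost
everywhere on $\Omega$, and so everywhere by continuity. As these matrices $T$
are dense, $\nabla c=0$. Since $\Omega$ is connected, $c$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Translate $K$ in the direction $e$ until it lies above $e^\perp$, so that $c>0$.
By \eqref{eq:graphs}, the endpoints of the chord over each $x\in\Omega$ are
subject to \eqref{eq:order}. Thus $c\,(\sigma_m^+-\sigma_m^-)\leq0$ on $\Omega$,
and \eqref{eq:inequality} must be an equality. By
Theorem~\ref{thm:inequality}, $c$ is a constant $c_0$. So reflection in the
hyperplane $z=c_0$ preserves $\inte K$, and therefore its boundary $M$.
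\end{proof}

\end{document}
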